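\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{numthm}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}[lmm]{Proposition}
\newtheorem{crl}[lmm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lmm]{Definition}
\newtheorem{eg}[lmm]{Example}

\def\C{\mathbb C}\def\R{\mathbb R}\def\T{\mathbb T}
\def\cZ{\mathcal Z}\def\cO{\mathcal O}\def\cN{\mathcal N}\def\sC{\mathscr C}
\def\om{\omega}\def\Om{\Omega}\def\la{\lambda}\def\ep{\epsilon}\def\de{\delta}
\def\al{\alpha}\def\eset{\emptyset}\def\prt{\partial}\def\bu{\bullet}
\def\nd{\mathrm d}\def\fI{\mathfrak i}\def\lra{\longrightarrow}
\def\wh{\widehat}\def\wt{\widetilde}\def\Pf{\operatorname{Pf}}

\begin{document}

\title{The Classification of Semistable Degenerations\\ of Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
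\maketitle

\begin{abstract}
\noindent
We show that every semistable degeneration of compact symplectic manifolds becomes a multifold symplectic cut of its smooth fiber after an exact deformation of the symplectic form. Up to deformation, cutting data, semistable degenerations, and normal crossings symplectic varieties with trivialized normal bundle of the singular locus are in bijection. In particular, the multifold sum and cut constructions are inverse to each other. The crossings need not be simple. We also extend the degeneration determined by a cut over all of $\C$, with every nonzero fiber symplectomorphic to the original manifold, whether or not it is compact.
\end{abstract}

\tableofcontents

\section{Introduction}

Semistable degenerations turn questions about a smooth variety into questions about the components of a \textsf{normal crossings} (or \textsf{NC}) variety. In symplectic topology, degenerations into two components are governed by the sum construction of \cite{Gf,MW} and the cut construction of \cite{L}, which undo each other. Both have multifold versions for \textsf{simple crossings} (or \textsf{SC}) varieties. Farajzadeh Tehrani, McLean, and Zinger \cite{FMZSum} smooth an SC symplectic variety $X_\eset$, after a deformation, from a trivialization of a line bundle $\cO_{X_\prt}(X_\eset)$ over its singular locus. Farajzadeh Tehrani and Zinger \cite[Theorems~1,2]{FZ} degenerate a symplectic manifold $(X,\om)$ to an SC variety from a system of local torus actions, called an \textsf{$N$-fold cutting configuration}. Their fibration is obtained on a neighborhood of the central fiber. If $X$ is compact, they identify its fibers over small positive real numbers with $(X,\om)$.

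These results do not say which degenerations are cuts, or whether a cutting configuration can be recovered from its output. It is announced in \cite[Section~1]{FZ} that the two multifold constructions are mutually inverse. Smoothings are expected in \cite[Remark~2.8]{FMZSum} to be classified by the trivializations of $\cO_{X_\prt}(X_\eset)$. A smoothability criterion for arbitrary NC varieties is announced in \cite{FMZSurvey,FMZNC}. To our knowledge, proofs of these three statements have not appeared.

This paper extends the cut to arbitrary normal crossings and shows that it is a bijection on deformation classes. Theorem~\ref{cut_thm} produces a fibration over all of $\C$ whose nonzero fibers are all symplectomorphic to $(X,\om)$, with no compactness assumption. Theorem~\ref{conv_thm} is the converse: every compact semistable degeneration is, after an exact deformation, a cut of its own smooth fiber. Theorem~\ref{class_thm} classifies both the cutting data and the degenerations by their central fibers and trivializations. In the compact case, this proves the two announced statements, and it confirms the expectation of \cite[Remark~2.8]{FMZSum} for semistable smoothings.

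Here \textsf{semistable} means that the projection equals $z_1\!\ldots\!z_k$ in some \emph{smooth} local coordinates. No compatibility of these coordinates with the symplectic form is assumed beyond the conditions on the fibers in \cite{FMZSum}. The fibrations of \cite[Definition~2.6]{FMZSum} are more general, as their projections may degenerate arbitrarily along the singular locus. We do not classify such projections. Corollary~\ref{wild_crl} shows that the total spaces of these fibrations still come from cuts.

For a finite set $I$, let $\T^I=(S^1)^I$ and let $\T^I_\bu\subset\T^I$ be the subtorus on which the product of the components is~1. The dual of the Lie algebra of $\T^I_\bu$ is $\R^I/\R(1,\ldots,1)$, so the differences $\mu_i-\mu_j$ of the components of a moment map $\mu$ are well-defined.

\begin{dfn}\label{atlas_dfn}
A \textsf{cutting chart} on a symplectic manifold $(X,\om)$ is a triple $(U,I,\mu)$, where $U\subset X$ is open, $I\neq\eset$ is finite, and $\mu$ is a moment map for a $\T^I_\bu$-action on $U$, such that each $x\in U$ has trivial stabilizer in $\T^{I(x)}_\bu$; here
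$$I(x)=\big\{i\in I:\ \mu_i(x)\le\mu_j(x)\ \forall\,j\in I\big\}.$$
Charts $(U,I,\mu)$ and $(U',I',\mu')$ are \textsf{compatible} if for every $x\in U\cap U'$ there is a bijection $\sigma\colon I(x)\to I'(x)$ with $\mu_i-\mu_j=\mu'_{\sigma(i)}-\mu'_{\sigma(j)}$ near $x$ for all $i,j\in I(x)$. A \textsf{cutting atlas} is a collection of pairwise compatible charts covering $X$. Two atlases are identified if their union is an atlas.
\end{dfn}

The local quotients and gluing maps in Section~\ref{ambient_subs} are those of \cite{FZ}; related multiple cuts are used in \cite{VW}. Compatible tubular neighborhoods and collapsing maps for holomorphic degenerations go back to Clemens \cite{Cl}. We obtain them from the Euler-like vector fields of \cite{BLM,Me}. Deforming a symplectic form to a standard one along an NC divisor by slowly varying cutoffs is the method of \cite{Mc1,FMZDiv,FMZNC}, and Proposition~\ref{collapse_prp} is a variant of their regularization theorems. Symplectic models for the monodromy of holomorphic maps appear in \cite{Mc2,FP,BH}. Two further points drive our arguments. The deformation can be made while keeping the projection fixed and all of its fibers symplectic. Moreover, its endpoint is given by a formula, \eqref{std_e}, that involves only the restriction of the symplectic form to the central fiber.

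Section~\ref{not_sec} sets up the terminology and Section~\ref{main_sec} contains the main statements. Theorems~\ref{cut_thm}, \ref{conv_thm}, and~\ref{class_thm} are proved in Sections~\ref{cut_sec}, \ref{conv_sec}, and~\ref{class_sec}, respectively.

\section{Notation and terminology}\label{not_sec}

The Hamiltonian vector field $\zeta_h$ of a function $h$ is defined by $\om(\zeta_h,\cdot)=-\nd h$, and $\{h,g\}=\nd g(\zeta_h)$. We write $(z,y)$ for the coordinates on $\C^I\times\R^m$, $\theta_i$ for the argument of $z_i$, and $\sigma_i$ for the standard area form in~$z_i$. For a point $p$ with $\prod z_i=0$, let $I(p)=\{i:z_i(p)=0\}$. The \textsf{depth} of $p$ is $|I(p)|$. When $p$ is understood,
$$w=\big((z_j)_{j\notin I(p)},y\big)$$
denotes the coordinates along the \textsf{stratum} through $p$, i.e.~along the set of points of the same depth.

\subsection{Normal crossings symplectic varieties}

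An \textsf{NC variety} $X_\eset$ is a second countable Hausdorff space with charts onto open subsets of the hypersurfaces $\{\prod z_i=0\}\subset\C^I\times\R^m$. The overlap maps are required to take the \textsf{branches} $\{z_i=0\}$ locally diffeomorphically to branches. Functions, forms, and vector fields on $X_\eset$ are smooth on each branch and agree on the intersections. The \textsf{singular locus} $X_\prt$ consists of the points of depth at least~2.

A 2-form $\om$ on $X_\eset$ is \textsf{positive} at $p$ in a given chart if its restrictions to the subspaces
$$V_K=\{z_i=0\ \forall\,i\in K\},\qquad \eset\neq K\subset I(p),$$
have nonzero Pfaffians of the same sign at $p$. We use the complex orientations of the $z_i$ and any one orientation of $\R^m$. An \textsf{NC symplectic variety} is an NC variety with a closed 2-form which is positive in some covering collection of charts; only such charts are used below. For a form on an ambient manifold, positivity also includes $K=\eset$, and this defines an \textsf{NC symplectic divisor}. These are the notions of \cite{FMZDiv,FMZNC}, written in coordinates.

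\subsection{Framings and semistable degenerations}

For $p\in X_\prt$ and $i\in I(p)$, the normal plane $\cN_i$ of $V_{I(p)}$ in $V_{I(p)-i}$ is identified with $\C$ by $\nd z_i$. The resulting orientation does not depend on the chart. Choose smoothly varying complex structures on these oriented planes; the space of choices is contractible. Consider only the charts in which each $\nd z_i$ is complex linear on $\cN_i$. For two such charts,
\begin{equation}\label{trans_e}
\prod z_i'\Big/\prod z_i
\end{equation}
is a continuous $\C^*$-valued function on their overlap in $X_\prt$, if $z_i'/z_i$ is read as $\nd z_i'/\nd z_i$ where both vanish. These are the transition functions of a line bundle $\cO_{X_\prt}(X_\eset)$. In the SC case, it is the bundle of \cite[Section~2.1]{FMZSum}. A \textsf{framing} of $X_\eset$ is a choice of complex structures together with a trivialization of this bundle. The latter is given in the charts by continuous $\C^*$-valued functions $f$ on $X_\prt$ such that $f/f'$ equals~\eqref{trans_e}.

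\begin{dfn}\label{ss_dfn}
A \textsf{semistable degeneration} is a symplectic manifold $(\cZ,\Om)$ with a smooth map $\pi\colon\cZ\to\C$ such that
\begin{enumerate}[label=(\alph*),leftmargin=*,itemsep=0pt,topsep=0pt]
\item $X_\eset\equiv\pi^{-1}(0)$ is covered by \textsf{product charts}, i.e.~charts on $\cZ$ in which $\pi=\prod z_i$;
\item $X_\eset$ is an NC symplectic divisor;
\item $\{\operatorname{Re}\pi,\operatorname{Im}\pi\}>0$ on $\cZ-X_\prt$.
\end{enumerate}
\end{dfn}

Condition (c) says that, away from $X_\prt$, the map $\pi$ is a submersion with symplectic fibers $\cZ_\la=\pi^{-1}(\la)$ and preserves their normal orientations. Thus (b) and (c) are the conditions defining a \textsf{nearly regular symplectic fibration} in \cite{FMZSum,FMZSurvey}, normalized to distinguish $\pi$ from $\bar\pi$. They imply that $\Om$ is positive in the product charts. The line $\C\,\nd z_i$ along a branch is a limit of the lines $\C\,\nd\pi$, and so does not depend on the product chart. The product charts therefore determine a framing of $X_\eset$, with $f=1$.

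We call a degeneration \textsf{compact} if $X_\eset$ is compact. It is then regarded as a germ along $X_\eset$, and we shrink $\cZ$ so that $\pi$ is proper over a disk. Its smooth fibers are all symplectomorphic by parallel transport.

\subsection{Families}\label{fam_subs}

A \textsf{deformation} of compact framed varieties or of compact degenerations is a family over $[0,1]$ in which the varieties $X_\eset$ form a compact space. Its total space is covered by charts as above, with the parameter as one of the coordinates $y$. The conditions on the 2-form are imposed on each member of the family. A deformation of compact manifolds with cutting atlases is defined likewise: the charts are open in the total space, the actions are fiberwise Hamiltonian, and compatibility holds in the total space. We identify isomorphic objects and take deformations to be trivial near the endpoints.

All constructions below apply to such families. The parameter is treated as one more coordinate $y$, vector fields are taken tangent to the members of the family, and constants chosen by compactness are uniform in the parameter.

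\section{Main setup and output}\label{main_sec}

\subsection{Cutting atlases and cutting configurations}

An $N$-fold cutting configuration \cite[Definitions~1.1,1.2]{FZ} is a cover of $X$ by cutting charts $(U_I,I,\mu_I)$, one for each nonempty $I\subset[N]\equiv\{1,\ldots,N\}$, with two properties. First, $U_I\cap U_J=\eset$ unless $I$ and $J$ are nested. Second, on $U_I\cap U_J$ with $I\subset J$, the map $\mu_J$ restricts to $\mu_I$ and $(\mu_J)_i<(\mu_J)_j$ for all $i\in I$ and $j\in J-I$. Such a configuration is thus a cutting atlas whose indices are labeled globally.

\begin{eg}
Let $\Lambda\subset\R^2$ be the hexagonal lattice and $X=(\R^2/\Lambda)\times(\R^2/2\pi\Lambda)$, with coordinates $(\eta,\vartheta)$ and $\om=\sum\nd\eta_k\wedge\nd\vartheta_k$. Over a small disk around $\eta_0\in\R^2$, let $I$ be the set of lattice points closest to $\eta_0$ and $\mu_i=\frac12|\eta-i|^2$. These charts form a cutting atlas which admits no global labeling. Its central fiber is the toric surface of a hexagon with the opposite boundary curves glued. This irreducible NC variety is familiar from degenerations of abelian surfaces.
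\end{eg}

\subsection{Induced degenerations and their classification}

\begin{numthm}\label{cut_thm}
A cutting atlas $\sC$ on a symplectic manifold $(X,\om)$, compact or not, determines a symplectic manifold $(\cZ,\Om)$ and, up to a smooth positive factor, a map $\pi\colon\cZ\to\C$. The factor can be chosen so that
\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=0pt,topsep=0pt]
\item $(\cZ,\Om,\pi)$ is a semistable degeneration, and $\pi$ is proper if $X$ is compact;
\item over $\C^*$, $\pi$ is a locally trivial bundle of symplectic manifolds with fiber $(X,\om)$, and the fiber over each $\la\in\R^+$ is canonically identified with $(X,\om)$.
\end{enumerate}
If $\sC$ is an $N$-fold cutting configuration, then $(\cZ,\Om)$ and, up to a smooth positive factor, $\pi$ are those of \cite[Theorems~1,2]{FZ}.
\end{numthm}

Conclusions (1) and (2) were obtained in \cite[Section~6.1]{FZ} for configurations induced by a torus action on all of $X$. For $X$ compact, we call a degeneration a \textsf{cut} of $(X,\om,\sC)$ if its germ is isomorphic to that of $(\cZ,\Om,u\pi)$ for a smooth function $u>0$. All cuts of $(X,\om,\sC)$ are deformation equivalent; see Section~\ref{tame_subs}.

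\begin{numthm}\label{conv_thm}
Let $(\cZ,\Om,\pi)$ be a compact semistable degeneration. There are a neighborhood $\cZ'$ of $X_\eset$ and a smooth path $\Om_t=\Om+\nd\eta_t$ on $\cZ'$, with $t\in[0,1]$ and $\eta_0=0$, such that
\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=0pt,topsep=0pt]
\item $(\cZ',\Om_t,\pi)$ is a semistable degeneration for every $t$;
\item for every small $\la\in\R^+$, $(\cZ',\Om_1,\pi)$ is a cut of $(\cZ_\la,\Om|_{\cZ_\la},\sC)$ for some cutting atlas $\sC$.
\end{enumerate}
If $X_\eset=X_1\cup\ldots\cup X_N$ is an SC divisor, $\sC$ can be taken to be an $N$-fold cutting configuration.
\end{numthm}

The fiber in (2) carries its original symplectic form. The theorem applies, for example, to every proper holomorphic map from a K\"ahler manifold to a disk with reduced NC central fiber.

\begin{numthm}\label{class_thm}
Cutting and passing to the central fiber induce bijections
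$$\left\{\begin{gathered}\text{compact symplectic manifolds}\\ \text{with cutting atlases}\end{gathered}\right\}
\lra\left\{\begin{gathered}\text{compact semistable}\\ \text{degenerations}\end{gathered}\right\}
\lra\left\{\begin{gathered}\text{compact framed NC}\\ \text{symplectic varieties}\end{gathered}\right\}$$
between the sets of deformation classes. The same holds for $N$-fold cutting configurations and SC varieties with components labeled by $[N]$. Furthermore, two compact semistable degenerations with the same central fiber $(X_\eset,\om)$ and homotopic framings have symplectomorphic smooth fibers.
\end{numthm}

\begin{crl}
A compact NC symplectic variety is deformation equivalent to the central fiber of a semistable degeneration if and only if $\cO_{X_\prt}(X_\eset)$ is trivial.
\end{crl}

The smoothing built in \cite[Section~4]{FMZSum} from a trivialization is semistable. Near each stratum, it is an open subset of a sum of line bundles, and its projection is a nowhere zero multiple of the product of the fiber coordinates. By \cite[Section~5]{FMZSum}, it induces the homotopy class of trivializations used to build it. Its smooth fiber, the \textsf{multifold sum}, carries a cutting configuration by Theorem~\ref{conv_thm}. Theorem~\ref{class_thm} shows that this configuration is unique up to deformation and gives the following.

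\begin{crl}
The multifold cut of \cite{FZ} and the multifold sum of \cite{FMZSum} are mutually inverse bijections between the deformation classes of compact symplectic manifolds with $N$-fold cutting configurations and of compact framed $N$-fold SC symplectic varieties. In particular, the smooth fiber of a compact K\"ahler semistable degeneration with SC central fiber is deformation equivalent to the multifold sum of that fiber.
\end{crl}

The next statement, proved in Section~\ref{recog_subs}, assumes nothing about the local form of the projection.

\begin{crl}\label{wild_crl}
Let $(\cZ,\Om,\pi)$ be a nearly regular symplectic fibration with compact SC central fiber $X_\eset$. Near $X_\eset$, the form $\Om$ can be deformed through cohomologous forms for which $X_\eset$ is an SC symplectic divisor to a form $\Om_1$ such that $(\cZ,\Om_1,\pi')$ is a cut for some map $\pi'$ with zero set $X_\eset$.
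\end{crl}

\section{Proof of Theorem~\ref{cut_thm}}\label{cut_sec}

In Section~\ref{top_subs}, we show that compatible charts agree along entire orbits. This allows us to glue the symplectic quotients of \cite{FZ} in Section~\ref{ambient_subs}. In Section~\ref{proj_subs}, we define $\pi$ as an average of local projections and identify its fibers.

\subsection{Topological preliminaries}\label{top_subs}

Let $(U,I,\mu)$ be a chart and $\eset\neq J\subset I$. Suppose $V\subset U$ is a $\T^J_\bu$-invariant open set on which $\mu_i<\mu_j$ for all $i\in J$ and $j\in I-J$. Then $(V,J,(\mu_i)_{i\in J})$ is a chart, which we call a \textsf{restriction} of $(U,I,\mu)$. The \textsf{orbit} of $x\in U$ is $O(x)=\T^{I(x)}_\bu x$. The restrictions containing $x$ with $J=I(x)$ form a basis of neighborhoods of $O(x)$. The domain of every chart is a union of orbits.

\begin{lmm}\label{orbit_lmm}
The orbit $O(x)$ does not depend on the chart of $\sC$. Any finitely many charts containing $x$ have a common restriction containing $x$ with index set $I(x)$.
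\end{lmm}

\begin{proof}
By freeness, the differentials of $\mu_j-\mu_i$, with $i\in I(x)$ fixed and $j\in I(x)-i$, are independent at $x$. The bijection $\sigma$ in Definition~\ref{atlas_dfn} is therefore unique. Let $O$ and $O'$ be the orbits of $x$ in two charts. The set $O\cap O'$ is compact. It is open in both $O$ and $O'$, since the generating vector fields agree near each of its points. Thus $O=O'$. By uniqueness, $\sigma$ is locally constant along $O$, and hence constant. The two moment maps for $\T^{I(x)}_\bu$ then agree near $O$, and so do the actions.
\end{proof}

We call $f\in C^\infty(X)$ \textsf{invariant} if, for every $x$, it is $\T^{I(x)}_\bu$-invariant near $O(x)$. A compactly supported $\T^I_\bu$-invariant function on a chart, extended by zero, is invariant. Locally finite sums, quotients, and Poisson brackets of invariant functions are invariant. Since $X$ is exhausted by compact unions of orbits, the usual construction gives a locally finite partition of unity $\chi_1,\chi_2,\ldots$ by invariant functions, with $\chi_a$ compactly supported in a chart $(U_a,I_a,\mu^a)$. The function $\psi=\sum_aa\chi_a$ is invariant and proper.

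\subsection{The ambient space}\label{ambient_subs}

For a chart $(U,I,\mu)$, define
\begin{equation}\label{ZU_e}
\cZ_U=\Big\{(x,z)\in U\times\C^I:\ \mu_i(x)-\mu_j(x)=\tfrac12|z_i|^2-\tfrac12|z_j|^2\ \forall\,i,j\Big\}\Big/\T^I_\bu,
\end{equation}
where $g\cdot(x,z)=(gx,g^{-1}z)$. Only the coordinates $z_i$ with $i\in I(x)$ can vanish, so the action is free. Thus $\cZ_U$ is a smooth symplectic quotient of $U\times\C^I$. The functions
$$\rho_i=\tfrac12|z_i|^2\qquad\text{and}\qquad\pi_U=\prod_{i\in I}z_i$$
descend to $\cZ_U$, and $\rho_i$ generates the rotation of $z_i$. For a restriction $(V,J)$ and any $i\in J$, the map
\begin{equation}\label{glue_e}
\cZ_V\lra\cZ_U,\qquad [x,z]\lra\Big[x,z,\big(\sqrt{2(\mu_j(x)-\mu_i(x))+|z_i|^2}\,\big)_{j\in I-J}\Big],
\end{equation}
is injective. It is symplectic, because the new coordinates are real, and so is an open embedding.

Every point of $\cZ_U$ has a \textsf{normal} representative, one with $z_j\in\R^+$ for all $j\notin I(x)$. It is unique up to $\T^{I(x)}_\bu$. Let $\cZ$ be the set of pairs $(x,z)$, with $x\in X$ and with $z\in\C^{I(x)}$ having components of equal absolute values, modulo $\T^{I(x)}_\bu$. This set is well-defined by Lemma~\ref{orbit_lmm}. Normal representatives identify $\cZ_U$ with its subset $\{x\in U\}$, and \eqref{glue_e} becomes an inclusion. By Lemma~\ref{orbit_lmm}, $\cZ_U\cap\cZ_{U'}$ is the union of the sets $\cZ_V$ over common restrictions $V$. The smooth structures and the symplectic forms thus glue. Two points over the same orbit lie in a single $\cZ_U$, while two points over different orbits are separated by $\cZ_V$ and $\cZ_{V'}$ with $V\cap V'=\eset$. We obtain a Hausdorff symplectic manifold $(\cZ,\Om)$.

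By \eqref{glue_e}, the functions $\pi_U$ differ by smooth positive factors. They have a common zero set $X_\eset$ and a common argument $\theta$ on $\cZ-X_\eset$. The function $\varrho=\min_i\rho_i$ is also independent of the chart. For an $N$-fold configuration, \eqref{ZU_e} and \eqref{glue_e} are the quotients and gluing maps of \cite[Sections~4.2,4.3]{FZ}, and the projection of \cite[Section~5.2]{FZ} is locally a smooth positive multiple of $\pi_U$.

An invariant function $f$ on $X$ defines a function $\wh f[x,z]=f(x)$ via normal representatives. If $f$ is invariant under the torus of a chart $V$, this formula holds for all representatives in $\cZ_V$. Thus $\wh f$ is smooth and is preserved by the rotations of $\cZ_V$. Furthermore, $\{\wh f,\wh g\}=\wh{\{f,g\}}$, and the map $(\wh\psi,\varrho)\colon\cZ\to\R^2$ is proper.

\subsection{The projection and its fibers}\label{proj_subs}

Define
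\begin{equation}\label{pi_e}
\pi=\sum_a\wh\chi_a\,\pi_{U_a}\colon\cZ\lra\C.
\end{equation}

\begin{lmm}\label{pi_lmm}
The map \eqref{pi_e} satisfies Theorem~\ref{cut_thm}(1). Its fiber over each $\la\in\R^+$ is canonically symplectomorphic to $(X,\om)$.
\end{lmm}

\begin{proof}
Let $p=[x,0]\in X_\eset$, written in a restriction with index set $I=I(x)$. The action is free near $x$, so $\mu$ is a submersion on a slice through $x$. Complete it to coordinates $(\mu,y)$ on the slice. Then $(z,y)$ are coordinates on $\cZ$ near $p$, and $\pi=u\prod z_i$ with $u$ positive and rotation-invariant. Absorbing $u$ into one $z_i$ gives a product chart in which each $\rho_i$ generates the rotation of $z_i$. Since the rotations preserve $\Om$ and $\rho_i\ge0$,
\begin{equation}\label{split_e}
\Om_p=\om_0+\sum_{i\in I}k_i\sigma_i,\qquad k_i>0,
\end{equation}
with $\om_0$ nondegenerate in $y$. This gives (a) and (b) in Definition~\ref{ss_dfn}, and (c) along $X_\eset-X_\prt$.

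Define a vector field $\xi$ on $\cZ-X_\eset$ by $\Om(\xi,\cdot)=\nd\theta$. In \eqref{ZU_e}, it fixes $x$ and the arguments of the $z_i$, and increases every $\rho_i$ at unit speed. We call its trajectories \textsf{rays}; each is parametrized by $\varrho\in\R^+$. Along a ray, each $\wh\chi_a$ is constant and each $|\pi_{U_a}|$ increases from $0$ to $\infty$ with positive derivative. Hence so does $|\pi|$, and
\begin{equation}\label{xi_e}
\{\operatorname{Re}\pi,\operatorname{Im}\pi\}=|\pi|\,\nd|\pi|(\xi)>0.
\end{equation}
If $X$ is compact, $\pi$ is proper because $|\pi_{U_a}|\ge(2\varrho)^{|I_a|/2}$.

The fiber $\cZ_\la$ meets every ray in $\theta^{-1}(\arg\la)$ once and transversely. For $\la\in\R^+$, it thus consists of the points $[x,z(x)]$, one for each $x\in X$, with $z(x)\in(\R^+)^I$ depending smoothly on $x$. The diffeomorphism $x\to[x,z(x)]$ pulls $\Om$ back to $\om$, since $z(x)$ is real.
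\end{proof}

\begin{lmm}\label{flow_lmm}
There is a complete Hamiltonian flow on $\cZ-X_\eset$ which increases $\theta$ at unit speed.
\end{lmm}

\begin{proof}
Let $\rho_j^a$, with $j\in I_a$, be the functions $\rho_j$ on $\cZ_{U_a}$. The bracket $\{\rho_j^a,\wh\psi\}$ vanishes at a point with normal representative $(x,z)$ whenever $x$ lies in a certain neighborhood of $\{x:j\in I_a(x)\}$. Since $\chi_a$ has compact support, there is $\ep_a\in(0,1)$ such that
\begin{equation}\label{comm_e}
\wh\chi_a\,\{\rho_j^a,\wh\psi\}=0\qquad\text{wherever}\quad\rho_j^a\le\varrho+\ep_a.
\end{equation}
We also arrange that $\sum_a\ep_a\max|\{\chi_a,\psi\}|\le1$. Convolving the minimum function with a narrow symmetric kernel gives a smooth function $m_a$ on $\R^{I_a}$ such that
$$|m_a-\min|\le\ep_a,\qquad\sum_j\prt_jm_a=1,\qquad\prt_jm_a(\rho)=0\ \ \text{if}\ \rho_j>\min\rho+\ep_a.$$
Let $F=\sum_a\wh\chi_a\,m_a(\rho^a)$. Then $\nd\theta(\zeta_F)=\nd F(\xi)=1$. By \eqref{comm_e} and $\sum\wh\chi_a=1$,
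$$\big|\{F,\wh\psi\}\big|=\Big|\sum_a\big(m_a(\rho^a)-\varrho\big)\{\wh\chi_a,\wh\psi\}\Big|\le1.$$
Along a trajectory of $\zeta_F$, the function $\wh\psi$ thus grows at most linearly, while $\varrho$ is bounded because $|F-\varrho|\le1$. The flow of $\zeta_F$ on $\cZ$ is therefore complete. It preserves $X_\eset$, since $F$ commutes near each $p\in X_\eset$ with the functions $\rho_i$ vanishing at $p$.
\end{proof}

The rays are the leaves of the characteristic foliations of the level sets of $\theta$. Thus $\cZ_\la$ is symplectomorphic to the space of rays in $\theta^{-1}(\arg\la)$ with its reduced form. The flow of Lemma~\ref{flow_lmm} identifies these spaces symplectically, and smoothly in a lift of $\arg\la$ to $\R$. Together with Lemma~\ref{pi_lmm}, this proves Theorem~\ref{cut_thm}.

\section{Proof of Theorem~\ref{conv_thm}}\label{conv_sec}

Throughout this section, $X_\eset$ is compact. Condition (c) of Definition~\ref{ss_dfn} is not open, so we first deform $\Om$ to satisfy a stronger condition which is. Section~\ref{lin_subs} provides compatible tubular neighborhoods in which $\pi$ is multilinear. We make $\Om$ standard in these neighborhoods in Section~\ref{collapse_subs} and recognize the result as a cut in Section~\ref{recog_subs}.

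\subsection{Tame forms}\label{tame_subs}

Suppose $X_\eset=\pi^{-1}(0)$ is covered by product charts. For $p\in X_\eset$, let $Y_p$ be the tangent space of the stratum through $p$. If a 2-form $\Om$ is nondegenerate on $Y_p$, then $(\nd z_i)_{i\in I(p)}$ identifies the $\Om$-complement $Y_p^\Om$ with $\C^{I(p)}$. Let $J$ be the resulting complex structure on $Y_p^\Om$. We call $\Om$ \textsf{tame} at $p$ if in addition $\Om(v,Jv)>0$ for all nonzero $v\in Y_p^\Om$.

Equivalently, $\Om_p$ tames a complex structure on $T_p\cZ$ for which all $\nd z_i$ with $i\in I(p)$ are complex linear. Extend such a structure as a constant one in a product chart with $I=I(p)$. The map $\pi$ is then holomorphic and the strata are complex. It follows that tameness is open in $(p,\Om)$. It also follows that a closed form which is tame along $X_\eset$ satisfies Definition~\ref{ss_dfn} on a neighborhood of $X_\eset$, uniformly in compact families. By \eqref{split_e}, the form of Theorem~\ref{cut_thm} is tame for every projection $u\pi$. Linear interpolation of $u$ thus joins any two cuts of $(X,\om,\sC)$.

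\begin{lmm}\label{tame_lmm}
For every compact semistable degeneration $(\cZ,\Om,\pi)$, there is a 1-form $\eta$ such that, for all small $s>0$, the form $\Om+s\,\nd\eta$ is tame along $X_\eset$ and satisfies Definition~\ref{ss_dfn} on a neighborhood of $X_\eset$ independent of $s$.
\end{lmm}

\begin{proof}
For a real covector $a$, define $a^\sharp$ by $\Om(a^\sharp,\cdot)=-a$. For a complex covector $\kappa=a+\fI b$, let $Q_\Om(\kappa)=\Om(a^\sharp,b^\sharp)$. Then $Q_\Om(c\kappa)=|c|^2Q_\Om(\kappa)$ for $c\in\C$, condition (c) reads $Q_\Om(\nd\pi)>0$, and
\begin{equation}\label{dQ_e}
\frac{\nd}{\nd s}Q_{\Om+s\,\nd\eta}(\kappa)\Big|_{s=0}=-\nd\eta(a^\sharp,b^\sharp).
\end{equation}
Fix a metric and a compact neighborhood $W$ of $X_\eset$. Let $\mathcal K$ be the closure of the set of unit vectors in the lines $\C\,\nd\pi$ over $W-X_\eset$. It is compact and $Q_\Om\ge0$ on it. Since $\nd\pi/\pi=\sum\nd z_i/z_i$, the part of $\mathcal K$ over $p\in X_\eset$ is the whole unit sphere in the complex span $C_p$ of the $\nd z_i$ with $i\in I(p)$. The zero set $\mathcal D\subset\mathcal K$ of $Q_\Om$ lies over $X_\eset$.

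The map $\kappa\to v\equiv a^\sharp$ is a real isomorphism from $C_p$ to $Y_p^\Om$. For $u\in Y_p^\Om$,
$$\Om(v,Ju)=-a(Ju)=b(u)=\Om(u,b^\sharp).$$
In particular, $Q_\Om(\kappa)=\Om(v,Jv)$. Thus the quadratic form $u\to\Om(u,Ju)$ is nonnegative, and tameness means that $Q_\Om>0$ on $C_p-\{0\}$. If $\kappa\in\mathcal D$, then $v$ lies in the kernel of this quadratic form, i.e.~$\Om(v,Ju)+\Om(u,Jv)=0$ for all $u\in Y_p^\Om$. Hence $b^\sharp=-Jv$, and \eqref{dQ_e} equals $\nd\eta(v,Jv)$.

We construct $\eta$ with $\nd\eta(v,Jv)>0$ on $\mathcal D$ by downward induction on the depth. Suppose this holds over the points of depth greater than $k$. The elements of $\mathcal D$ over points of depth $k$ at which it fails then form a compact set. Cover its projection by finitely many product charts with $|I|=k$. In each of them, take the form $\chi\sum\frac12|z_i|^2\nd\theta_i$, with compactly supported functions $\chi\ge0$ whose sum is positive on this projection. The differential of such a form is $\chi\sum\sigma_i$ at the points of depth $k$ and vanishes at deeper points. Adding a large multiple of the sum of these forms to $\eta$ completes the inductive step.

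By the compactness of $\mathcal K$, we now have $Q_{\Om+s\,\nd\eta}>0$ on all of $\mathcal K$ for small $s>0$. This gives tameness along $X_\eset$, and hence (b), as well as (c) on $W$.
\end{proof}

\subsection{Linear atlases}\label{lin_subs}

We treat two cases at once: product charts for a map $\pi\colon\cZ\to\C$, and charts on an abstract NC variety. Two charts are \textsf{linearly related} at $p\in X_\eset$ if, after matching the branches, their overlap map near $p$ is
\begin{equation}\label{lin_e}
z_i'=G_i(w)z_i\quad\forall\,i\in I(p),\qquad w'=h(w),
\end{equation}
with each $G_i(w)$ real linear. This is an equivalence relation and is an open condition on $p$. It holds if and only if the radial vector fields
$$E=\sum_{i\in I(p)}|z_i|\frac{\prt}{\prt|z_i|}$$
of the two charts agree near $p$, because a smooth function homogeneous of degree 0 or 1 is constant or linear, respectively. For product charts, each $G_i(w)$ is automatically complex linear. A \textsf{linear atlas} is a cover of $X_\eset$ by charts which are linearly related at all of their common points in $X_\eset$.

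\begin{lmm}\label{lin_lmm}
In either case, let $A\subset X_\eset$ be closed, possibly empty. Every linear atlas on a neighborhood of $A$ agrees near $A$ with a linear atlas on $X_\eset$. For $(\cZ,\pi)$ as in Section~\ref{cut_sec}, there is a linear atlas in which, near every $p\in X_\eset$, the rotations of the $z_i$ with $i\in I(p)$ are generated by the functions $\rho_i$.
\end{lmm}

\begin{proof}
A vector field $E$ is \textsf{Euler-like} along a submanifold $S$ if $Ef-f$ vanishes to second order on $S$ whenever $f$ vanishes on $S$. Such a field is the image of the radial field of the normal bundle under a unique germ of tubular neighborhood embedding. These embeddings are functorial for maps of pairs relating the vector fields; see \cite{BLM} and \cite[Theorem~3.2]{Me}.

Suppose the atlas is defined on a neighborhood $O$ of the union of $A$ and the points of depth greater than $k$. Let $O'\subset O$ be a closed neighborhood of this union and $S$ be the stratum of depth $k$. The radial field of any chart at a point of $S$ is Euler-like along $S$ and tangent to the branches. In the first case, it also satisfies $E\pi=k\pi$. These conditions are convex. A partition of unity thus gives a vector field $E$ near $S$ which satisfies them and agrees near $S\cap O'$ with the radial field of the given atlas.

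By functoriality, the associated tubular neighborhood takes the coordinate hyperplanes of the locally split normal bundle of $S$ to the branches. In the second case, we apply the construction to each local branch, and the results agree on the intersections. In the first case, the pullback of $\pi$ is homogeneous of degree $k$. It therefore equals its leading term along $S$, which is the product of the normal coordinates induced by a product chart. Local trivializations of the normal bundle now give charts of the required kind along $S$. They are linearly related to each other, and to the old charts at the points of $S\cap O'$. Restrict the old charts to the interior of $O'$, and delete from the new charts the closed set of points of $O'$ at which they are not linearly related to the old ones. This completes the inductive step.

For the last claim, we also average $E$ near each $p\in S$ over the torus generated by the $\rho_i$ with $i\in I(p)$. This does not depend on the ordering of the branches, preserves the conditions on $E$, and does not change $E$ where it is already invariant. The tubular neighborhood is then equivariant.
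\end{proof}

Fix a linear atlas. A \textsf{box} at $p\in X_\eset$ is a chart centered at $p$, with $I=I(p)$, which is linearly related to the atlas and is modeled on a product of disks and a ball. A function is \textsf{basic} if near every $p\in X_\eset$ it depends only on $w$. A product of cutoff functions of the $|z_i|$ and $y$ in a box is basic if the cutoffs are constant near~0. Thus there are basic partitions of unity along $X_\eset$ subordinate to any open cover.

\subsection{Standard forms}\label{collapse_subs}

Let $(\cZ,\pi)$ have a linear atlas of product charts. The rotations of the $z_i$ with $i\in I(p)$ are then well-defined near each $p\in X_\eset$. We call a form \textsf{rotation-invariant} if it is preserved by them near every $p$. We call a 2-form \textsf{standard} if in a small box at every $p$ it equals
\begin{equation}\label{model_e}
\om_0+\sum_{i\in I}\nd\big(\rho_i(\nd\theta_i+A_i)\big),\qquad\rho_i=\tfrac12k_i|z_i|^2,
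\end{equation}
where the symplectic form $\om_0$, the 1-forms $A_i$, and the functions $k_i>0$ are pulled back from the coordinates $y$. A standard form is tame and rotation-invariant.

Choose a finite basic partition of unity $\{\chi_a\}$ subordinate to the atlas and define
$$\al=\sum_a\chi_a\sum_{i\in I_a}\tfrac12|z^a_i|^2\,\nd\theta_i^a$$
near $X_\eset$. By \eqref{lin_e}, in a small box at any $p\in X_\eset$ we have
\begin{equation}\label{al_e}
\al=\al_0+\sum_{i\in I}r_i(\nd\theta_i+A_i),\qquad r_i=\al(\prt_{\theta_i})=\tfrac12k_i|z_i|^2,
\end{equation}
with $\al_0$, $A_i$, and $k_i>0$ pulled back from $y$.

For $\ep>0$, let $\beta\colon[0,\infty)\to[0,1]$ be a smooth function which vanishes near~0, equals 1 on $[\ep,\infty)$, and satisfies $|r\beta'(r)|\le\ep$. Cover $X_\eset$ by finitely many boxes, each precompact in a larger box on which \eqref{al_e} holds. For $s\in[0,1]$, define in each of them
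$$c_s(z,y)=\Big(\big((1-s+s\beta(r_i))z_i\big)_{i\in I},\,y\Big).$$
On a fixed small neighborhood of a point $q$ in the closures of two boxes, these maps scale only the coordinates vanishing at $q$, once $\ep$ is small. They agree there by \eqref{lin_e}. By compactness, $c_s$ is thus well-defined near $X_\eset$ for small $\ep$. It preserves the branches, and $c_0$ is the identity. The map $c_1$ takes a neighborhood of each $p\in X_\eset$ into the intersection of the branches through $p$. A closed 2-form $\om$ on the \emph{variety} $X_\eset$ and $\de>0$ therefore determine a smooth closed 2-form
\begin{equation}\label{std_e}
\Om_\om=c_1^*\om+\de\,\nd\al
\end{equation}
on a neighborhood of $X_\eset$ in $\cZ$.

\begin{prp}\label{collapse_prp}
Suppose $\om$ is positive in the charts of the atlas. If $\de$ is small, and then $\ep$ is small, the following hold.
\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=0pt,topsep=0pt]
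\item The form $\Om_\om$ is standard. The forms
\begin{equation}\label{path_e}
\om+s\de\,\nd\al\quad\text{and}\quad c_s^*\om+\de\,\nd\al,\qquad s\in[0,1],
\end{equation}
which join $\om$ to $\Om_\om|_{X_\eset}$, are positive on $X_\eset$.
\item Suppose $\om$ is the restriction of a closed form $\Om$ on $\cZ$. Replacing $\om$ by $\Om$ in \eqref{path_e} gives a path from $\Om$ to $\Om_\om$. If $\Om$ is positive, tame, or rotation-invariant along $X_\eset$, then every form in this path has the same property.
\end{enumerate}
\end{prp}

\begin{proof}
Rotation-invariance is preserved because $c_s$ commutes with the rotations and they preserve $\al$. By openness, we can fix $\de$ so that the first family in \eqref{path_e} is positive, or tame, as appropriate. Let $\om'=\om+\de\,\nd\al$, with $\Om$ in place of $\om$ in case~(2).

Suppose the claim fails for the second family along a sequence $(\ep_n,s_n,p_n)$ with $\ep_n\to0$ and $p_n\to p\in X_\eset$. We work in a box at $p$. The differential of $c_{s_n}$ differs from the diagonal map scaling each $z_i$ by $1-s_n+s_n\beta(r_i)$ by the terms $s_nz_i\beta'(r_i)\nd r_i$. These are $O(\ep_n)$, since $|z_i||\nd r_i|=O(r_i)$. Along a subsequence, the differentials at $p_n$ thus converge to a map $B(z,y)=((b_iz_i),y)$ with $b_i\in[0,1]$, and $c_{s_n}(p_n)\to p$. By \eqref{al_e}, $\nd\al=\nd\al_0+\sum k_i\sigma_i$ at $p$. Our forms at $p_n$ therefore converge to
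\begin{equation}\label{lim_e}
B^*\om'_p+\sum_{i\in I}a_i\sigma_i,\qquad a_i=\de k_i(p)(1-b_i^2)\ge0.
\end{equation}
The Pfaffian of \eqref{lim_e} on $V_K$ is
$$\sum_{L\subset I-K}\ \prod_{i\in L}a_i\prod_{i\in I-(K\cup L)}\!\!\!b_i^2\ \Pf\big(\om'_p|_{V_{K\cup L}}\big).$$
If $\om'_p$ is positive, the nonzero terms all have the same sign, and the term with $L=\{i\notin K:b_i=0\}$ is nonzero. Thus \eqref{lim_e} is positive.

Suppose $\om'_p$ is tame and induces the form $S$ on the complement of $Y_p$, identified with $\C^I$. The form \eqref{lim_e} agrees with $\om'_p$ on $Y_p$, and it induces $B^*S+\sum a_i\sigma_i$ on its own complement of $Y_p$. The value of this form on $(v,\fI v)$ is
$$S(Bv,\fI Bv)+\sum a_i|v_i|^2,$$
which is positive for $v\neq0$ because $a_i>0$ whenever $b_i=0$. Thus \eqref{lim_e} is tame. Since positivity and tameness are open, we have a contradiction in either case.

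Near $p\in X_\eset$, the map $c_1$ factors through $w$. By \eqref{al_e}, $\Om_\om$ thus has the form \eqref{model_e}. Its term $\om_0$ is nondegenerate by the positivity just established.
\end{proof}

\subsection{Recovering the cut}\label{recog_subs}

Suppose $\Om$ is closed, tame, and rotation-invariant. In a small box, let $\rho_i$ be the Hamiltonian for the rotation of $z_i$ which vanishes on $\{z_i=0\}$. By tameness, it is positive off this branch. We cover $X_\eset$ by finitely many boxes $B_a$, with concentric boxes $B_a\Subset B_a'\Subset B_a''$ on which this holds.

Each $p\in X_\eset$ has a box which lies in every $B_a''$ containing $p$ and misses the remaining $B_a'$. We take it so small that the functions $\rho_i$ with $i\in I(p)$, and their flows, are the same on it for all these $B_a''$, and that these functions are smaller than the other $\rho_j$. Let $\la\in\R^+$ be so small that $\{|\pi|\le\la\}$ is covered by these small boxes and by the $B_a$, and that Definition~\ref{ss_dfn} holds on it. Then:
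\begin{itemize}[leftmargin=*,topsep=0pt]
\item[$(*)$] at a point $q$ with $|\pi(q)|\le\la$, the germs of the functions $\rho_i$ which are minimal at $q$, and the action on $q$ of the torus they generate, are the same for all $B_a'$ containing $q$.
\end{itemize}

\begin{lmm}\label{fiber_lmm}
The triples $(B_a\cap\cZ_\la,I_a,(\rho_i)_{i\in I_a})$ form a cutting atlas $\sC$ on $\cZ_\la$. Two choices of boxes give the same atlas for all small $\la$. If $X_\eset=X_1\cup\ldots\cup X_N$ is an SC divisor and $\la$ is small, $\sC$ is represented by an $N$-fold cutting configuration. For the degeneration of Section~\ref{cut_sec} with the linear atlas of Lemma~\ref{lin_lmm}, $\sC$ is the original atlas.
\end{lmm}

\begin{proof}
The group $\T^{I_a}_\bu$ preserves $\pi$ and acts freely on $B_a\cap\cZ_\la$. The charts are compatible by $(*)$, which can also be applied to the union of two collections of boxes.

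In the SC case, the germs $\rho_i$ along $X_i$ patch to a function on a neighborhood $W_i=\{\rho_i<\ep'\}$ of $X_i$, for a small $\ep'>0$. Extend it by $\ep'$ outside of $W_i$. By compactness, we can assume that on each $B_a$ this function is the minimum of $\ep'$ and the function $\rho_i$ of the box if $i\in I_a$, and equals $\ep'$ otherwise. The rotations thus define a $\T^I$-action on $W_I=\bigcap_{i\in I}W_i$ which preserves all $\rho_j$ and is free off $X_\eset$. Once $\cZ_\la\subset\bigcup W_i$, the sets
$$U_I=\big\{x\in\cZ_\la\cap W_I:\ \rho_i(x)<\rho_j(x)\ \forall\,i\in I,\ j\notin I\big\}$$
with the moment maps $(\rho_i)_{i\in I}$ form an $N$-fold cutting configuration compatible with $\sC$.

For the last claim, take each box inside some $\cZ_V$ with the same index set. The identification $x\to[x,z(x)]$ of Lemma~\ref{pi_lmm} pulls $\rho_i-\rho_j$ back to $\mu_i-\mu_j$.
\end{proof}

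\begin{lmm}\label{recog_lmm}
If $\Om$ is standard and $\la$ is small, then $(\cZ,\Om,\pi)$ is a cut of $(\cZ_\la,\Om|_{\cZ_\la},\sC)$.
\end{lmm}

\begin{proof}
Let $X=\cZ_\la$ and $\theta=\arg\pi$. Define $\xi$ by $\Om(\xi,\cdot)=\nd\theta$ and let $\varphi_s$ be its flow. In a box, $\theta=\sum\theta_i$. Thus $\xi$ commutes with the rotations and $\nd\rho_i(\xi)=1$. It preserves $\theta$ and increases $|\pi|$, by the identity in \eqref{xi_e}. We take the boxes $B_a''$ so small that \eqref{model_e} holds and is nondegenerate as a form in the polar coordinates $(\rho_i,\theta_i,y)$, including where some $\rho_i$ vanish. In these coordinates, $\xi$ is smooth up to the boundary. As $\la\to0$, the function $\min\rho_i$ tends to 0 uniformly on $B_a\cap X$. For small $\la$, the backward trajectory of each $x\in B_a\cap X$ therefore stays in $B_a'$ until it reaches $X_\eset$, at time $-\min\rho_i(x)$.

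Let $\wt\cZ$ be the manifold built from $(X,\sC)$ in Section~\ref{ambient_subs}. We write its points as $[x,\wt z]$. The function
$$s[x,\wt z]=\tfrac12|\wt z_i|^2-\rho_i(x)$$
is independent of $i$ and of the chart, and $\{s<0\}$ is a neighborhood of the central fiber $\wt X_\eset$. On $\{s<0\}-\wt X_\eset$, define
$$\Phi[x,\wt z]=\big(\wt z_i/|\wt z_i|\big)_{i\in I_a}\cdot\varphi_s(x)\in B_a',\qquad x\in B_a\cap X,\quad s=s[x,\wt z].$$
This is independent of the representative, because $\varphi_s$ commutes with the rotations. For a normal representative, only the rotations with $\rho_i$ minimal at $x$, and hence at $\varphi_s(x)$, are used. By $(*)$, $\Phi$ is thus independent of $a$.

Let $\theta_i$ and $y$ be the coordinates of $\varphi_s(x)$; they are smooth in $(s,x)$ up to the boundary. The point $\Phi[x,\wt z]$ has the same coordinates $y$, and
$$z_i=k_i(y)^{-1/2}\,\mathrm e^{\fI\theta_i}\,\wt z_i.$$
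Thus $\Phi$ extends smoothly over $\wt X_\eset$. Since $\sum\theta_i=\theta(x)=0$, the function $\pi\circ\Phi$ is a smooth positive multiple of $\prod\wt z_i$. The field $\xi$ spans the kernel of $\Om$ on $\theta^{-1}(0)$, so the map $(x,s)\to\varphi_s(x)$ pulls $\Om$ back to $\Om|_X$. Since $\rho_i$ generates the $i$-th rotation and $\rho_i(\varphi_s(x))=\frac12|\wt z_i|^2$,
$$\Phi^*\Om=\Om|_X+\sum_i\nd\big(\tfrac12|\wt z_i|^2\big)\wedge\nd\arg\wt z_i.$$
This is the symplectic form of $\wt\cZ$. By continuity, $\Phi$ is a local symplectomorphism on all of $\{s<0\}$.

Every forward trajectory in $H=\pi^{-1}((0,\la))$ reaches $X$ exactly once. Thus $\Phi$ maps $\Phi^{-1}(H)$, which is the part of $\{s<0\}$ with $\prod\wt z_i\in\R^+$, bijectively onto $H$. Each $q\in X_\eset$ is a limit of points of $H$. Their preimages accumulate at a point of $\wt X_\eset$, which is mapped to $q$. If $q$ had two preimages, so would the nearby points of $H$. Hence $\Phi$ maps the compact set $\wt X_\eset$ bijectively onto $X_\eset$. It therefore restricts to a symplectomorphism between neighborhoods of these sets.
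\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv_thm}]
Make $\Om$ tame by Lemma~\ref{tame_lmm}, choose a linear atlas by Lemma~\ref{lin_lmm}, and follow the path of tame forms in Proposition~\ref{collapse_prp}(2) to a standard form $\Om_1$. All forms in the combined path satisfy Definition~\ref{ss_dfn} on a common neighborhood of $X_\eset$. Since $c_0$ is the identity, the homotopy formula writes the path as $\Om+\nd\eta_t$. By Lemmas~\ref{fiber_lmm} and~\ref{recog_lmm}, its endpoint is a cut of $(\cZ_\la,\Om_1|_{\cZ_\la})$. By Moser's theorem, this manifold is symplectomorphic to $(\cZ_\la,\Om|_{\cZ_\la})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{wild_crl}]
Let $L_i\to\cZ$ be a complex line bundle with a transverse section $s_i$ whose cooriented zero set is the component $X_i$. Over $\cZ-X_\prt$, the class $c_1(\bigotimes L_i)$ is dual to $X_\eset-X_\prt$. On each component of $\cZ$, this is a cooriented regular level set of $\pi$ or of $\bar\pi$, so the class vanishes over $\cZ-X_\prt$. Since $X_\prt$ has codimension~4, the bundle $\bigotimes L_i$ is trivial. The section $\bigotimes s_i$ then becomes a map $\pi'$ with product charts, in which $\Om$ is positive. We now apply Lemma~\ref{lin_lmm}, Proposition~\ref{collapse_prp}(2) for positive forms, and Lemma~\ref{recog_lmm}.
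\end{proof}

\section{Proof of Theorem~\ref{class_thm}}\label{class_sec}

Formula \eqref{std_e} builds a symplectic form on $\cZ$ from one on $X_\eset$. In Section~\ref{thick_subs}, we build $(\cZ,\pi)$ itself from the framed variety. Applying both constructions to families gives the classification in Section~\ref{bij_subs}.

\subsection{Thickenings of framed varieties}\label{thick_subs}

A linear atlas on a framed variety is \textsf{adapted} if, in each of its charts, every $\nd z_i$ is complex linear on $\cN_i$ and the framing is $f=1$. A linear atlas of product charts restricts to an adapted atlas on the central fiber.

\begin{lmm}\label{adapt_lmm}
Let $X_\eset$ be a compact framed NC symplectic variety with an adapted atlas near a closed subset $A$. After a homotopy of the framing which is constant near $A$, there is an adapted atlas on $X_\eset$ agreeing with the given one near $A$.
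\end{lmm}

\begin{proof}
Extend the atlas by Lemma~\ref{lin_lmm}, conjugating coordinates as needed to keep $\om$ positive. Choose a basic partition of unity $\{\chi_a\}$ in which only the given charts contribute near $A$. The metrics $\sum_a\chi_a|\nd z_i^a|^2$ define complex structures on the oriented planes $\cN_i$. Near each $p\in X_\prt$, their matrices depend only on $w$. We homotope the original complex structures to these, carrying the trivialization along. Substitutions $z_i\to G_i(y)z_i$ in small boxes then make every $\nd z_i$ complex linear and keep the atlas linear.

The transition functions \eqref{trans_e} are now smooth and basic. Approximate $f$ by constants in small charts, keeping it unchanged near $A$, and patch the approximations with a basic partition of unity. The result is $C^0$-close to the framing, and so is a trivialization homotopic to it. Near each $p\in X_\prt$, it is a smooth function of $w$. In small boxes at the points of $X_\prt$, we replace one coordinate $z_i$ by $f(y)z_i$. Together with the restrictions of the charts to $X_\eset-X_\prt$, this gives an adapted atlas.
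\end{proof}

\begin{lmm}\label{thick_lmm}
An adapted atlas on a compact variety $X_\eset$ is the restriction of a linear atlas of product charts for a map $\pi\colon\cZ\to\C$ with $\pi^{-1}(0)=X_\eset$. Along any closed subset of $X_\eset$, the germ of $(\cZ,\pi)$ is unique up to a unique isomorphism respecting the charts.
\end{lmm}

\begin{proof}
At each $p\in X_\eset$, an overlap map extends uniquely to a germ of ambient diffeomorphism of the form \eqref{lin_e} which preserves $\prod z_i$. If $p\in X_\prt$, the extension is given by the same formulas. It multiplies $\prod z_i$ by a function of $w$, which is \eqref{trans_e} and so equals~1. If $I(p)=\{i\}$, then $h$ is given and we must take $G_i=\prod_{j\neq i}z_j/\prod_{j\neq i}z_j'$. By uniqueness, the extension at $p$ represents the extensions at nearby points, and the extensions satisfy the cocycle condition. This also proves the uniqueness claim.

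It remains to glue these germs into a manifold. They define a sheaf on $X_\eset$ which in each chart is the sheaf of germs of ambient smooth functions. Cutoff functions in finitely many charts, and their products with the coordinates, give global sections $g_1,\ldots,g_M$ which separate the points of $X_\eset$ and form a germ of ambient immersion at each point. They embed $X_\eset$ into $\R^M$. The images of these immersions form a section, over this compact subset, of the sheaf of germs of submanifolds of $\R^M$. A section of a sheaf over a compact subset of $\R^M$ extends to a neighborhood. This gives a submanifold $\cZ\supset X_\eset$. In the same way, the germs $\prod z_i$ give $\pi$ after shrinking $\cZ$.
\end{proof}

\subsection{The bijections}\label{bij_subs}

\begin{prp}\label{join_prp}
Let $(\cZ^j,\Om^j,\pi^j)$, for $j=0,1$, be compact semistable degenerations with tame forms and with linear atlases. Suppose their framed central fibers are joined by a deformation. Then the degenerations are joined by a deformation with tame forms and with a linear atlas extending the given ones. If $\Om^0$ and $\Om^1$ are rotation-invariant, so are all forms in this deformation. If the 2-form of the deformation of the central fibers is closed on its total space, then the smooth fibers of $\pi^0$ and $\pi^1$ are symplectomorphic.
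\end{prp}

\begin{proof}
Apply Lemmas~\ref{adapt_lmm} and~\ref{thick_lmm} to the total space of the deformation of the varieties, with $A$ the union of the two end members. We obtain a family of maps with a linear atlas of product charts. By the uniqueness in Lemma~\ref{thick_lmm}, its end members are $(\cZ^0,\pi^0)$ and $(\cZ^1,\pi^1)$ with the given atlases. By Proposition~\ref{collapse_prp}(1), formula \eqref{std_e} puts a standard form on every member. By Proposition~\ref{collapse_prp}(2), the forms on the end members are joined to $\Om^0$ and $\Om^1$ through tame forms, which are rotation-invariant if $\Om^0$ and $\Om^1$ are. We concatenate these three deformations.

Under the last assumption, \eqref{std_e} is closed on the total space of the middle deformation. The other two deformations change the forms by exact terms. The cohomology class of the symplectic form on the fiber over a small $\la$ is thus locally constant, and Moser's theorem applies.
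\end{proof}

\begin{proof}[Proof of Theorem~\ref{class_thm}]
Denote the two maps by $\mathrm{Cut}$ and $\mathrm{Fib}$. The first is well-defined on deformation classes, because the construction of Section~\ref{cut_sec} applies to families. It is surjective by Theorem~\ref{conv_thm}.

Let $(X_\eset,\om)$ be a compact framed NC symplectic variety. Lemmas~\ref{adapt_lmm} and~\ref{thick_lmm} and Proposition~\ref{collapse_prp}(1) give a semistable degeneration $(\cZ,\Om_\om,\pi)$. Its framed central fiber is deformation equivalent to the given variety by \eqref{path_e}. Thus $\mathrm{Fib}$ is surjective.

Suppose the cuts of $(X^0,\om^0,\sC^0)$ and $(X^1,\om^1,\sC^1)$ have deformation equivalent framed central fibers. Use the projections \eqref{pi_e} and the linear atlases of the last claim in Lemma~\ref{lin_lmm}. The two symplectic forms are then tame and rotation-invariant. Proposition~\ref{join_prp} joins the two cuts through degenerations with the same properties. Lemma~\ref{fiber_lmm}, applied to this family, gives a deformation of compact symplectic manifolds with cutting atlases. By the last claim of that lemma, its endpoints are $(X^0,\om^0,\sC^0)$ and $(X^1,\om^1,\sC^1)$. Thus $\mathrm{Fib}\circ\mathrm{Cut}$ is injective, and both maps are bijections.

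In the $N$-fold case, the labels are carried through every step, and Lemma~\ref{fiber_lmm} produces families of $N$-fold cutting configurations. It remains to check that two configurations which are compatible, with all bijections $\sigma$ respecting the labels, are deformation equivalent in the sense of \cite{FZ}. By \cite[Sections~3.2,3.3]{FZ}, shrinking the sets $U_I$ to an invariant open cover does not change the deformation class. Furthermore, every configuration arises in this way from a maximal one, in which $U_I$ contains $\{x:I(x)=I\}$. For two compatible maximal configurations, Lemma~\ref{orbit_lmm} shows that the two charts indexed by $I$ agree on an invariant neighborhood of this set. These neighborhoods cover $X$ and give a common shrinking.

Finally, suppose two degenerations have the same central fiber $(X_\eset,\om)$ and homotopic framings. Make them tame by Lemma~\ref{tame_lmm}; by Moser's theorem, this does not change their smooth fibers. The forms on $X_\eset$ become $\om+\nd\eta^0$ and $\om+\nd\eta^1$, with $\eta^0$ and $\eta^1$ as small as we wish. The 2-form
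$$\om+\nd\big((1-t)\eta^0+t\eta^1\big)$$
on $[0,1]\times X_\eset$ is closed and is positive on each member. After reparametrizing $t$ near the endpoints, the last claim of Proposition~\ref{join_prp} completes the proof.
\end{proof}

\end{document}
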